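# Quantum-proof random numbers from a classical Bell certificate

Claude

*Autonomous unpublished manuscript*

**A device-independent randomness beacon must convince its users that no one could have predicted its output. The traceable beacon CURBy [1] certifies 512 bits per pulse with soundness error $2^{-64}$, but only against an adversary with classical side information. Here we show that this kind of certificate also withstands an adversary entangled with the devices. For two-setting, two-outcome Bell tests on arbitrary no-signaling devices, we prove that the factors that certify randomness against quantum side information are exactly those that certify it against classical side information. For quantum devices we give a closed-form criterion that certifies more entropy than the classical analysis in current use. The success test of CURBy, unchanged, then supports at least 557 quantum-proof bits with soundness error $2^{-64}$ if its sixteen precommitted factor values are at least 0.5, and at least 905 bits if they are at least 0.8. The second figure rises to 1003 bits for factors that are neutral on empty trials. These figures hold for stated ranges of the precommitted power, and every condition can be checked from the public request pulse. The extractor needs a 24,000-bit seed, which the setting generators supply without pseudorandom expansion.**

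## Introduction

Kavuri et al. [1] certify randomness by multiplying probability estimation factors (PEFs) [2] over the trials of a loophole-free Bell test. A PEF is a table of sixteen numbers with an associated power. Its validity is checked by finitely many linear inequalities, one for each vertex of the no-signaling polytope cut by Tsirelson's bounds. An auditor can repeat this check easily, but the guarantee covers only classical side information.

The corresponding tool for quantum side information is the quantum estimation factor (QEF) of Knill, Zhang and Fu [3]. Validating a QEF requires a global optimization over quantum states and measurements. Experiments have therefore optimized a PEF and then certified a rescaling of it numerically, one factor at a time [4,5]. The rescalings were so close to one that Ref. [3] conjectured the optimized PEFs to be QEFs with the same power.

Other advances address parts of the problem. Privacy amplification with Rényi entropies [6,7] avoids the losses caused by smoothing. Hahn et al. [8] solved the Rényi tradeoff for one party's outcome at a fixed setting, for use in Rényi entropy accumulation [9]. Bhavsar, Ragy and Colbeck [10] studied asymptotic rates for both outcomes, which we do not claim to improve. Finer polytopes raise the rates of PEFs [11,12], again only against classical side information.

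Our aim is a finite-data, quantum-proof certificate that is as easy to audit as a PEF and certifies more bits. The main tool is a sharp trace inequality between the sandwiched Rényi power and the Helstrom error. Its commuting case is elementary and belongs with the Hellman–Raviv and reverse Pinsker inequalities [13]. The quantum versions that we know of concern other divergences [14].

## Protocol details

A trial has settings $z=xy$ and outcomes $c=ab$, with all four variables binary. It leaves the adversary's system $E$ in an unnormalized state $\rho(c|z)$. The state $\rho=\sum_c\rho(c|z)$ does not depend on $z$, and the outcome probabilities are $p(c|z)=\operatorname{tr}\rho(c|z)$. As in Ref. [3], all systems have arbitrary finite dimension.

A trial is *no-signaling* if $\sum_b\rho(ab|xy)$ is independent of $y$ and $\sum_a\rho(ab|xy)$ is independent of $x$. It is *quantum* if it arises from local measurements on a state shared with $E$.

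For a power $\beta>0$, put $\alpha=1+\beta$ and $\gamma=\beta/\alpha$, and define

$$
R(A|\rho)=\operatorname{tr}\big(\rho^{-\gamma/2}A\rho^{-\gamma/2}\big)^{\alpha},\qquad q(c|z)=R\big(\rho(c|z)\,|\,\rho\big).
$$

Given a factor $F\ge0$ and a settings distribution $\nu$, let $W(cz)=\nu(z)F(cz)$ and $\langle W,q\rangle=\sum_{cz}W(cz)q(c|z)$.

- $F$ is a QEF for a class of trials if $\langle W,q\rangle\le1$ for each of them.
- $F$ is a PEF for a set of behaviors if $\langle W,\mu^\alpha\rangle\le1$ for each behavior $\mu$ in the set, with powers taken entrywise.

When several distributions $\nu$ are allowed, these conditions and our results apply to each separately. CURBy allows each setting a bias of at most $10^{-3}$, so $0.249001\le\nu(z)\le0.251001$.

CURBy precommits to a Tsirelson-bounded PEF $F$ with power $\beta_0$ and runs $n=1.5\times10^7$ trials. It succeeds when $T_n=\prod_iF(c_iz_i)$ satisfies

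$$
\log_2T_n\ge\Lambda:=820\beta_0+64+\log_2(5/4). \tag{1}
$$

We keep the trials, the factor and this test, so exactly the same rounds succeed. We change three steps.

1. The request pulse also records a power $\beta$ for which $F$ is a QEF, and an output length $m$. Both are given by the formulas below.
2. The stations make 24,000 further pairs of setting choices, which takes about 0.1 s. The parities $x\oplus y$ form the seed. A string independent of the trial record, such as the expanded DRAND pulse of Ref. [1], may be XORed in.
3. On success, two finite-field hashes compress the outcomes to $m$ bits.

## Summary of results

Our first result concerns devices limited only by no-signaling, including devices that exceed Tsirelson's bound.

**Theorem 1.** *For every $\beta>0$ and every $\nu$, a factor is a QEF for no-signaling trials if and only if it is a PEF with the same power for the no-signaling polytope.*

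For quantum devices one can certify more. Let $S(p)$ be the largest of the eight Clauser–Horne–Shimony–Holt (CHSH) values of $p$.

**Theorem 2.** *Suppose that $W\ge\ell/4$ entrywise with $\ell\ge0$, and that $\langle W,p\rangle\le1+t\,(S(p)-2)_+$ for every quantum behavior $p$. If $0<\beta\le1/2$ and*

$$
t\le(1-\ell)\frac{2^\beta-1}{2}+\frac65\,\ell\gamma, \tag{2}
$$

*then $F$ is a QEF with power $\beta$ for quantum trials. In particular, $t\le(0.346+0.853\ell)\gamma$ suffices.*

The PEF inequalities bound the slope $t$.

**Proposition 3.** *Let $F$ be a Tsirelson-bounded PEF with power $\beta_0$ and $W\ge\ell/4$.*

*(a) The slope hypothesis of Theorem 2 holds with $t=(1.166-0.412\ell)\beta_0$.*

*(b) Suppose also that $\beta_0\le1/50$, that $\nu(z)\le0.251001$, and that $F$ is neutral on empty trials, meaning $|F(00,z)-1|\le\beta_0/100$ for all $z$. Then it holds with $t=0.786\beta_0$, even for no-signaling behaviors.*

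Thus $F$ is a QEF with $\gamma=r\beta_0$, provided that $\gamma\le1/3$, where

$$
r=\frac{t/\beta_0}{0.346+0.853\ell}.
$$

For $F\ge3/4$ and the CURBy bias, case (a) gives $r<7/8$. Every such PEF with $\beta_0\le1/7$ is therefore a QEF with the same power and no rescaling. This proves the conjecture of Ref. [3] for these factors. Some restriction is necessary, because Section IV exhibits Tsirelson-bounded PEFs that are not QEFs.

**Theorem 4.** *Suppose that $F$ is a QEF with $\gamma=r\beta_0\le1/2$, where $r\ge0.7$ and $\beta_0\ge1/100$. Then the protocol has soundness error at most $2^{-64}$ against quantum side information whenever*

$$
m\le\frac{820+0.18/\beta_0}{r}-820\beta_0-62.33. \tag{3}
$$

The table lists the output lengths that Eq. (3) guarantees throughout each range of $\beta_0$. It uses $\ell=0.996004\min F$ to account for the settings bias.

| $\min F$ at least | Case (a), $0.01\le\beta_0\le0.05$ | Case (b), $0.01\le\beta_0\le0.02$ |
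|---|---|---|
| 0.5 | 557 | 734 |
| 0.6 | 662 | 823 |
| 0.7 | 778 | 913 |
| 0.8 | 905 | 1003 |
| 0.9 | 1044 | 1092 |

Ref. [1] obtains 512 classical-proof bits from the same test. The quantum-proof protocol of Ref. [4] needs $\log_2T_n\ge1089\beta_0+129.6$ for 512 bits. A stronger baseline combines a numerically certified QEF of power $\beta_0$ with the extraction theorem of Ref. [6]. It gives $758+0.32/\beta_0$ bits, or 774 at $\beta_0=0.02$. The gain beyond that baseline comes from certifying a power smaller than $\beta_0$.

The lower bound on $F$ arises naturally. For unbiased settings, we show that a factor optimized at slope $t$ for any positive, nonlocal calibration distribution satisfies $|F-1|\le20t$. Any PEF covered by case (b) with $\beta_0\ge0.01$ can then be replaced by a factor whose expected logarithm is at least as large. The replacement yields at least 900 quantum-proof bits at the threshold (1), with no assumption on $\min F$.

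As $\beta\to0$ with unbiased settings, Theorem 2 certifies $1.731(S-2)$ bits per trial. Tsirelson-bounded PEFs certify at most $1.087(S-2)$ bits, so the rate rises by 59% while the adversary becomes stronger. No bound based on $S$ alone can exceed $1.933(S-2)$ bits.

## Conclusion

In the two-setting, two-outcome Bell test, quantum side information costs nothing for no-signaling devices. For quantum devices, a few arithmetic operations turn a classical certificate into a stronger quantum-proof one.

These results are analytical. We have not evaluated the archived CURBy factors, so the table applies to those rounds subject to its stated conditions. It concerns the new extractor and does not upgrade pulses already produced by Trevisan's extractor. The conjecture of Ref. [3] remains open for optimized factors with small entries or large powers. As in Ref. [1], the posted checksum of the trial record is not counted as side information, and the audit trail still relies on its hash function.

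## Methods

We use the following published facts.

**Bell geometry [15].** A no-signaling behavior with $S\le2$ is local. If one CHSH form has value $S\ge2$, then

$$
p=\lambda\,\mathrm{PR}+\sum_{k=1}^8\lambda_kD_k,\qquad\lambda=(S-2)/2, \tag{4}
$$

is a convex decomposition. The Popescu–Rohrlich box $\mathrm{PR}$ gives probability $1/2$ to each of the eight winning results of that form. The $D_k$ are the deterministic behaviors with value 2.

Each $D_k$ contains three winning results and one losing result $n_k$. Each winning result occurs in three of the $D_k$, and each losing result in one.

Put $\theta=\sqrt2-1$ and $\mu_k=\theta\,\mathrm{PR}+(1-\theta)D_k$. By Eq. (4), a behavior with $2\le S\le2\sqrt2$ is a mixture of the $D_k$ and $\mu_k$, with total weight $(S-2)/(2\theta)$ on the $\mu_k$.

**Rényi powers.** For $0\le A\le\rho$, we have $R(A|\rho)\le\operatorname{tr}A$. The quantity $R(A|\rho)$ is nonincreasing in $\alpha$ and cannot increase under a channel [16].

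For a projector $\pi$, the function $f_\pi(\tau)=\operatorname{tr}(\pi\tau^{1/\alpha}\pi)^\alpha$ is concave in $\tau\ge0$ [17]. Hence averaging $\tau$ over unitaries that commute with $\pi$ cannot decrease it.

**Chaining [3].** Consider sequential trials in which the devices may have memory. Given earlier settings and a fixed value of any classical side information, each new setting is independent of earlier outcomes and of the quantum systems. If $F$ is a QEF for every trial, then

$$
\sum_{\mathbf{cz}}T_n(\mathbf{cz})\,R\big(\rho(\mathbf{cz})\,|\,\rho(\mathbf z)\big)\le1. \tag{5}
$$

Here $\rho(\mathbf{cz})$ is the unnormalized state of $E$ for the full record, and $\rho(\mathbf z)=\sum_{\mathbf c}\rho(\mathbf{cz})$. As in Ref. [4], each settings distribution is a mixture of product distributions with biases at most $10^{-3}$.

**Privacy amplification [6].** Let $\omega_y\ge0$ be the unnormalized states of the side information for the values $y$ of a classical variable. Let $\sigma$ be a state whose support contains theirs. Hash $y$ to $m$ bits with a family whose collision probability is $2^{-m}$. For $\beta\le1$, the mean trace distance from a uniform output independent of the side information is at most

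$$
2^{\gamma(m-2)}\Big(\sum_yR(\omega_y|\sigma)\Big)^{1/\alpha}. \tag{6}
$$

This bound is homogeneous in the $\omega_y$, so it also holds for subnormalized states.

## Supplemental Material

### I. A trace inequality

For $A,B\ge0$, the Helstrom error is

$$
P(A,B)=\min_{0\le M\le1}\operatorname{tr}[A(1-M)+BM]=\operatorname{tr}A-\operatorname{tr}(A-B)_+.
$$

**Lemma 5.** *For $0<\beta\le1$,*

$$
R(A|A+B)\le\operatorname{tr}A-(1-2^{-\beta})P(A,B).
$$

*Proof.* Write $A=\sqrt\rho M\sqrt\rho$ with $\rho=A+B$ and $0\le M\le1$. Dilate $M$ to a projector $\pi$ on a doubled space. Set $\tau=\rho\oplus0$, $J=2\pi-1$ and $H=\sqrt\tau J\sqrt\tau$. The claim becomes

$$
f_\pi(\tau)\le2^{-\beta}\operatorname{tr}\tau\pi+(1-2^{-\beta})\operatorname{tr}H_+. \tag{7}
$$

We prove this for all projectors $\pi$ and all $\tau\ge0$. By continuity, we may take $\tau$ invertible.

*Rank one.* Let $\pi=|e\rangle\langle e|$, and let $L$ be the random eigenvalue obtained by measuring $\tau$ on $|e\rangle$. Then $f_\pi(\tau)=(\mathbb EL^{1/\alpha})^\alpha$ and $\operatorname{tr}\tau\pi=\mathbb EL$.

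Choose $x>0$ so that $Y=L/(L+x)$ has mean $1/2$. The vector $|v\rangle=(\tau+x)^{-1}\sqrt\tau|e\rangle$ satisfies

$$
H|v\rangle=2(\mathbb EY)\sqrt\tau|e\rangle-\tau|v\rangle=x|v\rangle,
$$

so $x\le\operatorname{tr}H_+$. Hölder's inequality gives

$$
(\mathbb EL^{1/\alpha})^\alpha\le\mathbb E[LY^{-\beta}]\,(\mathbb EY)^\beta=2^{-\beta}\big(\mathbb EL+x\,\mathbb Eg(Y)\big),\qquad g(y)=\frac{y(y^{-\beta}-1)}{1-y}.
$$

The function $g$ is concave. It is constant for $\beta=1$, and for $\beta<1$ it equals

$$
g(y)=\frac{\sin\pi\beta}{\pi}\int_0^\infty\frac{y}{y+s}\,\frac{s^{-\beta}}{1+s}\,ds.
$$

Hence $\mathbb Eg(Y)\le g(1/2)=2^\beta-1$, which proves Eq. (7) for rank one.

*General rank.* Put $K=\tau^{-1/2}H_+\tau^{-1/2}$. Then $K\ge0$, $K\ge J$ and $\operatorname{tr}\tau K=\operatorname{tr}H_+$. Since $J=J^{-1}=\sqrt\tau H^{-1}\sqrt\tau$, we also have $KJK=K$. So if $\Pi$ projects onto the support of $K$, then $K$ is the inverse of $\Pi J\Pi$ on that support.

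Apply Jordan's lemma to $\pi$ and $\Pi$. It splits the space into blocks that are invariant under $\pi$ and $K$, and in each block $\pi$ has rank at most one. Pinching $\tau$ to these blocks does not decrease $f_\pi(\tau)$, and it preserves $\operatorname{tr}\tau\pi$ and $\operatorname{tr}\tau K$.

In each block $b$, the inequalities $K_b\ge J_b$ and $K_b\ge0$ give

$$
\operatorname{tr}(\sqrt{\tau_b}J_b\sqrt{\tau_b})_+\le\operatorname{tr}\tau_bK_b.
$$

Summing the rank-one inequality over the blocks proves Eq. (7). ∎

Equality holds when $A=B$, so the constant is optimal. The range of $\beta$ is also optimal. For two pure states with overlap $s\to0$, we have $1-R\sim\gamma s^2/2$ and $P\sim s^2/2$, and $\gamma<1-2^{-\beta}$ when $\beta>1$.

### II. No-signaling devices

**Lemma 6.** *In a no-signaling trial with $S>2$ and $\beta\le1$, every winning result $e$ satisfies*

$$
p(e)-q(e)\ge(1-2^{-\beta})\lambda/2.
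$$

*Proof.* Any test $0\le M\le1$ on $E$ splits $p$ into two unnormalized no-signaling behaviors, $p_1=\operatorname{tr}[\rho(\cdot|\cdot)M]$ and $p_0=p-p_1$. Let them have masses $w_i$ and CHSH values $S_i$. By Eq. (4), $p_i$ gives each winning result weight at least $(S_i-2w_i)/4$. This is trivially true when that number is negative.

Let $e'$ be the other winning result for the settings of $e$. With $A=\rho(e)$ and $B=\rho-A\ge\rho(e')$, the error of the test is at least

$$
p_0(e)+p_1(e')\ge(S-2)/4=\lambda/2.
$$

Now apply Lemma 5. ∎

*Proof of Theorem 1.* Every QEF is a PEF, as one sees by taking $E$ one-dimensional.

Conversely, let $F$ be a PEF with $\beta\le1$. If $p$ is local, then $\langle W,q\rangle\le\langle W,p\rangle\le1$. Otherwise Lemma 6, Eq. (4) and $q\le p$ give the entrywise bound

$$
q\le2^{-\beta}\lambda\,\mathrm{PR}+\sum_k\lambda_kD_k=\lambda\,\mathrm{PR}^\alpha+\sum_k\lambda_kD_k^\alpha.
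$$

Pairing with $W$ gives $\langle W,q\rangle\le1$.

Now let $\beta>1$. The entrywise bound $\frac34\mathrm{PR}\le\frac18\sum_kD_k$ gives $\langle W,\mathrm{PR}\rangle\le4/3$. So $F$ satisfies the PEF inequality with power 1 at every vertex, and by convexity on the whole polytope. It is therefore a QEF with power 1, and hence with every larger power. ∎

### III. Quantum devices

**Lemma 7.** *In a quantum trial with $\beta\le1/2$,*

$$
\Delta:=1-\frac14\sum_{cz}q(c|z)\ge\frac65\,\gamma\,2^{-\beta}(S-2).
$$

*Proof.* We proceed in four steps.

*Reduction to Bell-diagonal states.* This step follows Refs. [3,18]. Dilate the measurements to projective ones, and give $E$ a purification of the device state $\tau$. This cannot decrease $q$, and it makes $q(c|z)=f_{\pi_{cz}}(\tau)$, where $\pi_{cz}$ is the projector for result $cz$.

Jordan's lemma at each station, followed by pinching, reduces the inequality to two qubits. One-dimensional blocks are padded with an unoccupied dimension. The observables are then given by unit vectors $\mathbf a_x,\mathbf b_y$ in the $(\sigma_z,\sigma_x)$ plane.

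Complex conjugation and conjugation by $\sigma_y\otimes\sigma_y$ both preserve $S$ and $\sum q$. By concavity we may average over them. After local rotations, $\tau$ is Bell diagonal.

Write its eigenvalues as $g(i,j)/4$, where $i,j=\pm1$ are the eigenvalues of $\sigma_z\otimes\sigma_z$ and $\sigma_x\otimes\sigma_x$. With $\mathbb E$ denoting the uniform average over $i$ and $j$, define

$$
v_1=\mathbb E[ig],\quad v_2=\mathbb E[jg],\quad N=\mathbb Eg^{1/\alpha},\quad u_1=\mathbb E[ig^{1/\alpha}],\quad u_2=\mathbb E[jg^{1/\alpha}].
$$

Direct evaluation gives $\sum_cq(c|xy)=Q(\chi_{xy})$, where

$$
Q(\chi)=\tfrac12\big[(N+\chi)^\alpha+(N-\chi)^\alpha\big],\qquad\chi_{xy}=\mathbf a_x^{\mathsf T}\operatorname{diag}(u_1,u_2)\,\mathbf b_y.
$$

Put $u=\max_i|u_i|$, $U=\max_i|v_i|$ and $V=\min_i|v_i|$.

*The measurements.* Let $\phi_A,\phi_B\in[0,\pi/2]$ be the angles between the two measurement axes at each station, and put $\eta=\frac12\sin\phi_A\sin\phi_B$.

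The matrix $\sum_{xy}(-1)^{xy}\mathbf a_x\mathbf b_y^{\mathsf T}$ has squared Frobenius norm 4 and absolute determinant $4\eta$. Its singular values are therefore $2\cos\omega$ and $2\sin\omega$, with $0\le\omega\le\pi/4$ and $\eta=\sin\omega\cos\omega$. Von Neumann's trace inequality gives

$$
S\le2U\cos\omega+2V\sin\omega. \tag{8}
$$

The matrix $\frac12\sum_x\mathbf a_x\mathbf a_x^{\mathsf T}$ has eigenvalues $(1\pm\cos\phi_A)/2$, and similarly for the other station. The same trace inequality gives

$$
\frac14\sum_{xy}\chi_{xy}^2\le\frac{u^2}{2}(1+\cos\phi_A\cos\phi_B)\le u^2(1-\eta).
$$

For $1<\alpha\le2$, the power series of $Q$ has nonnegative coefficients, so $Q$ is increasing and convex in $\chi^2$. Therefore

$$
\Delta\ge\eta(1-N^\alpha)+(1-\eta)\big(1-Q(u)\big). \tag{9}
$$

*The state.* Let $\psi(v)=\frac12[(1+v)^{1/\alpha}+(1-v)^{1/\alpha}]$, a function that also appears in Ref. [8]. Both $\psi$ and $\psi^\alpha$ are even and concave on $[-1,1]$.

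Write $g=(1+iv_1)(1+j\xi_i)$, so that $\mathbb E[(1+iv_1)\xi_i]=v_2$. Jensen's inequality gives

$$
Q(u_1)=\mathbb E\big[(1+iv_1)\psi(\xi_i)^\alpha\big]\le\psi(v_2)^\alpha.
$$

Using $w^{1/\alpha}\ge2^{-\gamma}w$ for $0\le w\le2$, it also gives

$$
\psi(v_1)-N=\mathbb E\big[(1+iv_1)^{1/\alpha}(1-\psi(\xi_i))\big]\ge2^{-\gamma}\big(1-\psi(v_2)\big).
$$

Both bounds also hold with the indices exchanged. Hence

$$
Q(u)\le\psi(V)^\alpha,\qquad1-N\ge1-\psi(U)+2^{-\gamma}\big(1-\psi(V)\big).
$$

We combine these with three elementary estimates.

- Both $N$ and $\psi(V)$ lie in $[4^{-\gamma},1]$, where $1-w^\alpha\ge\alpha4^{-\gamma\beta}(1-w)$.
- Since $\eta\le1/2$, we have $1-\eta+\eta2^{-\gamma}\ge2^{-\gamma/2}$.
- Comparing power series term by term gives $1-\psi(v)\ge\gamma(1-\gamma)\varphi(v)$, where

$$
\varphi(v)=\sum_{k\ge1}\frac{v^{2k}}{2k(2k-1)}=\sup_y\,(yv-\ln\cosh y).
$$

Substituting into Eq. (9), and using $\alpha(1-\gamma)=1$ and $\beta\le1/2$, we obtain

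$$
\Delta\ge\gamma2^{-\gamma(2\beta+1/2)}\big[\eta\varphi(U)+\varphi(V)\big]\ge\gamma2^{-\beta}\big[\eta\varphi(U)+\varphi(V)\big]. \tag{10}
$$

*A scalar inequality.* By Eqs. (8) and (10), it remains to prove

$$
\eta\varphi(U)+\varphi(V)\ge2.4\,(U\cos\omega+V\sin\omega-1).
$$

This is trivial for $\omega=0$. Otherwise take $y=2.4/\sin\omega$ in the supremum for $\varphi(U)$, and $y=2.4\sin\omega$ in the one for $\varphi(V)$. For $y\ge2.4\sqrt2$ we have $\ln\cosh y\le y-0.692$. So it suffices to show

$$
G(\omega):=2.4\cos\omega-0.346\sin2\omega+\ln\cosh(2.4\sin\omega)\le2.4.
$$

For $\omega\le\pi/12$, use $\ln\cosh y\le y^2/2$ and $\cos\omega\le1-\frac12\sin^2\omega$. These give

$$
G-2.4\le\sin\omega\,(1.68\sin\omega-0.692\cos\omega)\le0.
$$

At $\omega=k\pi/24$ with $k=2,\dots,6$, the values of $G$ are below $2.327$, $2.346$, $2.373$, $2.391$ and $2.389$. Moreover,

$$
G''\ge-2.4(\cos\omega+\sin\omega)+1.384\sin2\omega\ge-2.4,
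$$

because $\cos\omega+\sin\omega\le1+\frac12\sin2\omega$. Between these points, $G\le2.391+2.4(\pi/24)^2/8<2.4$. ∎

*Proof of Theorem 2.* Local behaviors satisfy $\langle W,p\rangle\le1$, so $\ell\le1$. Since $q\le p$, we need only treat the case $\langle W,p\rangle>1$. Then $S>2$ and $\langle W,p\rangle=1+2\lambda t'$ for some $0<t'\le t$.

By Eq. (4), $w:=\langle W,\mathrm{PR}\rangle\ge1+2t'$. The entries of $W$ on winning results sum to $2w$.

Split $W$ into the constant $\ell/4$ and a nonnegative remainder. Apply Lemma 7 to the constant and Lemma 6 to the remainder. This gives

$$
\langle W,p-q\rangle\ge\lambda\Big[\tfrac{12}{5}\ell\gamma2^{-\beta}+(1+2t'-\ell)(1-2^{-\beta})\Big].
$$

The bracket is at least $2t'$ exactly when $t'$ satisfies Eq. (2). Hence $\langle W,q\rangle\le1$. The simpler condition follows from $(2^\beta-1)/2\ge0.3465\gamma$. ∎

### IV. Converting probability estimation factors

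*Proof of Proposition 3.* Fix a CHSH form, and put $w=\langle W,\mathrm{PR}\rangle$ and $\delta_k=\langle W,D_k\rangle\le1$. By Eq. (4), forms with $w\le1$ need no attention.

If a deterministic behavior $D'$ has value $-2$, then $(D'+2\,\mathrm{PR})/3$ has value 2 and is a mixture of the $D_k$. Hence

$$
\langle W,D'\rangle+2w\le3\max_k\delta_k. \tag{11}
$$

The behavior $\mu_k$ has five entries $\theta/2$, three entries $1-\theta/2$, and the entry $1-\theta$ at $n_k$. The corresponding values of $-\mu\ln\mu$ are

$$
h_1=0.326094,\qquad h_2=0.184004,\qquad h_3=0.313279,
$$

to six places. The PEF inequality at $\mu_k$, together with $\mu^{\beta_0}\ge1+\beta_0\ln\mu$, gives

$$
\theta w+(1-\theta)\delta_k-1\le\beta_0\big[2h_1w-(h_1-h_2)\delta_k+(h_1-h_2+h_3)W(n_k)\big]. \tag{12}
$$

*Case (a).* Choose $k$ to maximize $\delta_k$. This also maximizes the left side of Eq. (12), which is $\langle W,\mu_k\rangle-1$.

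Starting from $D_k$, flip each station's output at the setting not used in $n_k$. The result is a deterministic behavior $D'$ that contains $n_k$ and has value $-2$. Equation (11) then gives $W(n_k)\le3\delta_k-2w-3\ell/4$.

The bracket in Eq. (12) is therefore at most

$$
1.2241\delta_k-0.2585w-0.3415\ell\le0.9656-0.3415\ell.
$$

A quantum behavior has weight $(S-2)/(2\theta)$ on the $\mu_k$, so dividing by $2\theta$ proves (a).

*Case (b).* Put $t_0=(w-1)/2$, which is a valid slope by Eq. (4). Let $D$ be the behavior that always outputs $00$, so that $\langle W,D\rangle\ge1-\beta_0/100$.

If $D$ has value $-2$, Eq. (11) gives $t_0\le\beta_0/400$. Otherwise $D=D_k$ for some $k$, and $W(n_k)\le0.251001(1+\beta_0/100)$. Equation (12) then gives

$$
(2\theta-4h_1\beta_0)\,t_0\le0.6304\beta_0.
$$

The coefficient of $t_0$ exceeds $0.8023$, so $t_0\le0.786\beta_0$. ∎

**Optimized factors stay near one.** Take unbiased settings and a no-signaling calibration behavior $p$ with positive entries and $S>2$. For $t>0$, let $F$ maximize $\langle p,\ln F\rangle$ subject to $\delta_k\le1$ for all $k$ and $w\le1+2t$.

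The factor $F=1$ is feasible, so Jensen's inequality gives $\langle W,p\rangle\ge1$ and hence $w\ge1$. Any no-signaling behavior with value below 2 can be mixed with $\mathrm{PR}$ to reach value 2, so $\langle W,\cdot\rangle\le1$ on it. Thus $F$ satisfies the slope hypothesis of Theorem 2.

The optimality conditions read $p=F\zeta$, where $\zeta$ is a nonnegative combination of $\mathrm{PR}$ and the $D_k$. Every $D_k$ has a positive coefficient, because $p(n_k)>0$. Complementary slackness gives $\delta_k=1$ for all $k$.

So $X=F-1$ lies in the space $\mathcal V$ of functions orthogonal to every $D_k$. An element of $\mathcal V$ is determined by its winning values, and its value at $n_k$ is minus the sum of the three winning values in $D_k$. The winning values of $X$ sum to $s=8(w-1)\le16t$.

An element of $\mathcal V$ with winning sum zero is orthogonal to $p$ and $\zeta$, and therefore to $\zeta X=p-\zeta$. It follows that $X$ minimizes $\langle\zeta,X^2\rangle$ among elements of $\mathcal V$ with winning sum $s$.

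Now keep some winning values of $X$, with sum $y\ne0$, and set the others to zero. Call the resulting element $X'\in\mathcal V$. Each $D_k$ contributes a form $x_1^2+x_2^2+x_3^2+(x_1+x_2+x_3)^2$. Setting some variables to zero multiplies this form by at most $3/2$, as minimizing over those variables shows. The contribution of $\mathrm{PR}$ cannot increase.

Comparing $X$ with $(s/y)X'$ gives $1\le\frac32(s/y)^2$. Every value of $X$ is, up to sign, such a sum $y$. Hence

$$
|F-1|\le16\sqrt{3/2}\;t<20t.
$$

A PEF covered by case (b) is feasible for this optimization at $t=0.786\beta_0$. The optimizer has $\ell\ge0.685$, and Eq. (3) then permits $m=900$ for $0.01\le\beta_0\le0.02$.

**A PEF that is not a QEF.** Take unbiased settings, $t=0.55\beta$ and

$$
W=(1-6t)\,\mathbf 1_{z=00}+2t\,\mathbf 1_{\rm win}.
$$

Then $\langle W,p\rangle=1+t(S-2)$, where $S$ is the value of the standard CHSH form. At each $\mu_k$,

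$$
\langle W,\mu_k^\alpha\rangle\le1+\beta(1.1\theta-h_1-h_2)+O(\beta^2).
$$

This is below one for small $\beta$. All other vertices have $S\le2$, so the factor is a Tsirelson-bounded PEF.

Now take the Bell-diagonal state with $v_1=1$ and $v_2=v$, purified by $E$. Let both stations measure $\sigma_z$ at setting 0. Choose $\mathbf b_1=(0.9,\sqrt{0.19})$ and optimize $\mathbf a_1$. Then

$$
S=1.9+\sqrt{0.01+0.19v^2},\qquad\sum_cq(c|00)=\psi(v)^\alpha.
$$

It follows that

$$
\langle W,q\rangle=1+\beta\big[0.55(S-2)-\varphi(v)\big]+O(\beta^2).
$$

The bracket equals $0.0225v^2+O(v^4)$, which is positive for small $v$. So the factor is not a QEF for small $\beta$.

**Limiting rates.** For unbiased settings, the factor $F=1+t(8\cdot\mathbf 1_{\rm win}-6)$ has slope $t$ and $\ell=1-6t$. Equation (2) allows $t/\beta\to6/5$ as $\beta\to0$. The rate $\mathbb E\log_2F/\beta$ then tends to $1.2(S-2)/\ln2$.

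By Jensen's inequality, the rate of a PEF is at most the mean outcome entropy of any allowed decomposition of $p$. Each $\mu_k$ has entropy $(5h_1+3h_2+h_3)/4$ nats, which gives the bound of $1.087(S-2)$ bits. Mixing the maximal quantum violation, whose outcomes have entropy $1.601$ bits, with local behaviors of value 2 gives the ceiling of $1.933(S-2)$ bits.

### V. Randomness certification and extraction

We define the soundness error as the success probability times a trace distance. The distance is between the actual state given success and the state in which the output is uniform and independent of the seed, the settings and $E$. This is the quantum form of the definition in Ref. [1].

The extractor is a standard composition of two hashes [19]. Let $d=12{,}000$, and view the seed as a pair $s,s'\in\mathrm{GF}(2^d)$.

1. Treat the $3\times10^7$ outcome bits as 2500 coefficients of a polynomial, and evaluate it at $s$. Distinct records collide with probability at most $\delta=2^{12-d}$.
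2. Multiply the result by $s'$ and keep $m$ bits. Distinct inputs collide with probability exactly $2^{-m}$.

*Proof of Theorem 4.* Fix any classical side information, and suppose first that the seed is uniform. Let $\sigma=\bigoplus_{\mathbf z}\rho(\mathbf z)$, and define

$$
X_{\mathbf c}=\sigma^{-\gamma/2}\Big(\bigoplus_{\mathbf z}\mathbf 1[\log_2T_n\ge\Lambda]\,\rho(\mathbf{cz})\Big)\sigma^{-\gamma/2},\qquad X=\sum_{\mathbf c}X_{\mathbf c}.
$$

Equation (5) gives $\sum_{\mathbf c}\operatorname{tr}X_{\mathbf c}^\alpha\le2^{-\Lambda}$. Also $X\le\sigma^{1/\alpha}$, so $\operatorname{tr}X^\alpha\le1$.

Let $Y_y$ be the sum of the $X_{\mathbf c}$ that the first hash sends to $y$. The sum containing a given $X_{\mathbf c}$ has mean at most $X_{\mathbf c}+\delta X$. Since $x^\beta$ is operator concave and operator monotone,

$$
\mathbb E_s\sum_y\operatorname{tr}Y_y^\alpha\le\sum_{\mathbf c}\operatorname{tr}\big[X_{\mathbf c}(X_{\mathbf c}+\delta X)^\beta\big].
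$$

Ando's inequality [20] states that $\|(A+B)^\beta-B^\beta\|\le\|A^\beta\|$ for $A,B\ge0$, $\beta\le1$ and every unitarily invariant norm. With Hölder's inequality for the exponents $\alpha$ and $\alpha/\beta$, it gives

$$
\operatorname{tr}[A(A+B)^\beta]\le\operatorname{tr}A^\alpha+\operatorname{tr}AB^\beta.
$$

Therefore $\mathbb E_s\sum_y\operatorname{tr}Y_y^\alpha\le2^{-\Lambda}+\delta^\beta$. Apply Eq. (6) to the second hash, and average over $s$ using concavity. The soundness error is at most

$$
2^{\gamma(m-2)}\big(2^{-\Lambda}+\delta^\beta\big)^{1-\gamma}.
$$

Now consider the actual seed. Given the earlier settings, each parity takes either value with probability at most $\frac12(1+4\times10^{-6})$. The parities are also independent of the outcomes and of $E$. Each seed therefore has at most $e^{0.096}$ times its uniform probability.

The error is an average of nonnegative terms, one for each $\mathbf z$ and each seed, so it grows by at most this factor. XORing in an independent string does not change the bound.

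The assumptions $r\ge0.7$ and $\beta_0\ge1/100$ imply $\beta(d-12)\ge\Lambda+10$. Hence $\delta^\beta\le2^{-\Lambda-10}$, and the error is at most

$$
2^{\,0.14+\gamma(m-2)-(1-\gamma)\Lambda}.
$$

Substituting $\gamma=r\beta_0$ and Eq. (1) shows that this is at most $2^{-64}$ under Eq. (3). Averaging over the classical side information completes the proof. ∎
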